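# Affinization of Tame Extended Affine Lie Algebras: A Short Proof

Claude

*Autonomous unpublished manuscript*

Kac realized each affine Kac–Moody algebra as a twisted loop algebra of a finite dimensional simple Lie algebra, enlarged by a central element and a degree derivation [K, Chapters 7 and 8]. Allison, Berman and Pianzola [ABP] applied this construction to an extended affine Lie algebra (EALA) $\mathfrak g$ and a finite order automorphism $\sigma$. Their main result, [ABP, Theorem 3.63], says that if $\mathfrak g$ is tame and $\sigma$ satisfies four natural conditions, then the resulting algebra $\operatorname{Aff}(\mathfrak g,\sigma)$ is a tame EALA as soon as it has a nonisotropic root. This note gives a shorter proof of that theorem, under the same hypotheses.

The difficulty is that a nonisotropic root of $\mathfrak g$ can become isotropic when it is restricted to the fixed part of the Cartan subalgebra. Two things must therefore be shown about the roots that stay nonisotropic: their restrictions form an indecomposable set, and their root spaces still generate the core.

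In [ABP] the first fact comes from a lemma on projections of finite root systems, together with a comparison of the quotient root systems of the two algebras. The second uses inner automorphisms that lift reflections, and is followed by a commutator calculation (see 3.34–3.56 there). The later paper [ABY] quotes the first fact from [ABP]. The generalization in [AHY, §2] refers for it to an adaptation of an earlier proof.

Here both facts come from one observation, Proposition 3.9. The weight spaces belonging to any orthogonal piece of the set of nonisotropic restricted roots generate an *ideal* of $\mathfrak g$, and this ideal can only be the core. The argument involves no finite root system, root string or reflection.

The device of turning an orthogonal splitting of roots into an ideal is classical: it is how one shows that a simple Lie algebra has an irreducible root system [Hu, §14.1]. Lemma 3.8 is an elementary relative of the description of the ideals of an EALA in [CNPY, Proposition 3.1]. The remaining, shorter steps follow [ABP] in substance. All are proved here, and no result of [ABP] is used in the proof.

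## §1 Introduction: Facts about EALA's and a plan of the proof

All Lie algebras are complex. Consider a triple $(\mathfrak g,\mathfrak h,(\cdot,\cdot))$ subject to two axioms.

**EA1.** $(\cdot,\cdot)$ is a symmetric, invariant and nondegenerate bilinear form on the Lie algebra $\mathfrak g$.

**EA2.** $\mathfrak h$ is a nonzero, finite dimensional, abelian, ad-diagonalizable and self-centralizing subalgebra of $\mathfrak g$.

Then $\mathfrak g=\bigoplus_{\alpha\in R}\mathfrak g_\alpha$, where $R\subseteq\mathfrak h^*$ is the set of roots and $\mathfrak g_0=\mathfrak h$. By invariance, $\mathfrak g_\alpha$ is orthogonal to every root space other than $\mathfrak g_{-\alpha}$. So these two spaces are paired nondegenerately, $R=-R$, and the form is nondegenerate on $\mathfrak h$.

For $\alpha\in\mathfrak h^*$ define $t_\alpha\in\mathfrak h$ by $(t_\alpha,h)=\alpha(h)$, and put $(\alpha,\beta)=(t_\alpha,t_\beta)$. If $x\in\mathfrak g_\alpha$ and $y\in\mathfrak g_{-\alpha}$, then $(h,[x,y])=\alpha(h)(x,y)$ for all $h\in\mathfrak h$. Hence
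$$[\mathfrak g_\alpha,\mathfrak g_{-\alpha}]=\mathbb C\,t_\alpha\qquad(\alpha\in R).\tag{1.1}$$

Write $R^\times$ for the set of roots with $(\alpha,\alpha)\neq0$, and $R^0$ for the set of the other roots. The remaining axioms are these.

**EA3.** $\operatorname{ad}x$ is locally nilpotent whenever $x\in\mathfrak g_\alpha$ and $\alpha\in R^\times$.

**EA4.** $R$ is discrete in $\mathfrak h^*$.

**EA5a.** $R^\times$ is not the union of two nonempty mutually orthogonal subsets.

**EA5b.** Each $\varepsilon\in R^0$ satisfies $\alpha+\varepsilon\in R$ for at least one $\alpha\in R^\times$.

**Definition 1.2.** An *EALA* is a triple satisfying all six axioms. For any triple satisfying EA1 and EA2, the *core* $\mathfrak g_c$ is the subalgebra generated by the $\mathfrak g_\alpha$ with $\alpha\in R^\times$. The triple is *tame* if the centralizer $C_{\mathfrak g}(\mathfrak g_c)$ lies in $\mathfrak g_c$.

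We take three standard facts from the general theory. They involve no automorphism, and all three are also inputs to [ABP].

**Proposition 1.3** ([AABGP, I.2.11, I.2.14, II.2.10, II.2.18]). *Let $\mathfrak g$ be an EALA. Let $V$ be the real span of $R$, and $Q$ the additive group generated by $R$.*

*(a) A nonzero multiple of the form is real valued and positive semidefinite on $V$. In particular, every isotropic vector of $V$ is orthogonal to $V$.*

*(b) The set $\{(\alpha,\beta)\mid\alpha,\beta\in R\}$ is finite.*

*(c) $Q$ is a lattice in $V$, and hence a discrete subgroup of $\mathfrak h^*$.*

Section 2 recalls the construction of $\operatorname{Aff}(\mathfrak g,\sigma)$. In Section 3 we check EA1–EA4, prove Proposition 3.9, and deduce EA5a, tameness and EA5b. The results are collected in Theorem 3.14. Section 4 contains two examples.

## §2 The Lie algebra $\operatorname{Aff}(\mathfrak g,\sigma)$

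Suppose that $\mathfrak g$ satisfies EA1, and let $\sigma$ be a form-preserving automorphism with $\sigma^m=1$, where $m\ge1$. Put $\zeta=e^{2\pi\sqrt{-1}/m}$, and write $\bar\imath$ for the class of an integer $i$ modulo $m$. For any $\sigma$-stable subspace $\mathfrak a$ of $\mathfrak g$, set
$$\mathfrak a_{\bar\imath}=\{x\in\mathfrak a\mid\sigma x=\zeta^ix\},\qquad \operatorname L(\mathfrak a)=\bigoplus_{i\in\mathbb Z}\mathfrak a_{\bar\imath}\otimes t^i .$$

**Definition 2.1.** The algebra $\operatorname{Aff}(\mathfrak g,\sigma)$ is the space $\operatorname L(\mathfrak g)\oplus\mathbb Cc\oplus\mathbb Cd$, with $c$ central and
$$[x\otimes t^i,y\otimes t^j]=[x,y]\otimes t^{i+j}+i\,\delta_{i+j,0}(x,y)\,c,\qquad[d,x\otimes t^i]=i\,x\otimes t^i.\tag{2.2}$$
It carries the symmetric form
$$(x\otimes t^i+rc+sd,\ y\otimes t^j+r'c+s'd)=\delta_{i+j,0}(x,y)+rs'+r's.\tag{2.3}$$

The coefficient of $c$ in $[u,v]$, for $u,v\in\operatorname L(\mathfrak g)$, is $([d,u],v)$. Since $\operatorname{ad}d$ is a skew derivation of the loop algebra, this is a 2-cocycle, so 2.2 defines a Lie algebra.

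**Lemma 2.4.** $\operatorname{Aff}(\mathfrak g,\sigma)$ *satisfies EA1.*

*Proof.* Invariance follows from the invariance of the form on $\mathfrak g$ and the identity $(d,[u,v])=([d,u],v)$. As $\sigma$ is an isometry, $(\mathfrak g_{\bar\imath},\mathfrak g_{\bar\jmath})=0$ unless $\bar\imath+\bar\jmath=\bar0$. So $\mathfrak g_{\bar\imath}$ and $\mathfrak g_{-\bar\imath}$ are paired nondegenerately, and 2.3 is nondegenerate. ∎

## §3 Tame EALA's by Affinization

**Basic Assumption 3.1.** In this section $(\mathfrak g,\mathfrak h,(\cdot,\cdot))$ is an EALA, $m\geq1$, and $\sigma$ is an automorphism of $\mathfrak g$ such that

**A1.** $\sigma^m=1$;

**A2.** $\sigma(\mathfrak h)=\mathfrak h$;

**A3.** $\sigma$ preserves the form;

**A4.** $C_{\mathfrak g^\sigma}(\mathfrak h^\sigma)=\mathfrak h^\sigma$.

Here a superscript $\sigma$ denotes fixed points. We identify $\mathfrak g^\sigma$ with $\mathfrak g^\sigma\otimes1$ and put
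$$\tilde{\mathfrak g}=\operatorname{Aff}(\mathfrak g,\sigma),\qquad\tilde{\mathfrak h}=\mathfrak h^\sigma\oplus\mathbb Cc\oplus\mathbb Cd .$$

We begin with the weights of $\mathfrak h^\sigma$ in $\mathfrak g$. The map $\alpha\mapsto\sigma\alpha=\alpha\circ\sigma^{-1}$ is an isometry of $\mathfrak h^*$ that permutes $R$. On both $\mathfrak h$ and $\mathfrak h^*$, the average
$$\pi=\frac1m\sum_{i=0}^{m-1}\sigma^i$$
is a self-adjoint projection onto the fixed points. The functional $\pi\alpha$ agrees with $\alpha$ on $\mathfrak h^\sigma$ and vanishes on $(\mathfrak h^\sigma)^\perp$, and $t_{\pi\alpha}=\pi t_\alpha\in\mathfrak h^\sigma$. So we may identify $(\mathfrak h^\sigma)^*$ isometrically with $\pi(\mathfrak h^*)$, and $\pi$ then becomes restriction to $\mathfrak h^\sigma$.

Set
$$P=\pi(R),\qquad P^\times=\{\lambda\in P\mid(\lambda,\lambda)\neq0\},\qquad\mathfrak g^\lambda=\bigoplus_{\alpha\in R,\ \pi\alpha=\lambda}\mathfrak g_\alpha .$$
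The $\mathfrak g^\lambda$ are the weight spaces of $\mathfrak h^\sigma$ in $\mathfrak g$. They are $\sigma$-stable, they satisfy $[\mathfrak g^\lambda,\mathfrak g^\mu]\subseteq\mathfrak g^{\lambda+\mu}$, and $\mathfrak g^\lambda\ne0$ exactly when $\lambda\in P$. The formula for $\pi$ gives
$$P\subseteq\tfrac1mQ\subseteq V,\qquad(\pi\alpha,\pi\beta)=(\alpha,\pi\beta)=\frac1m\sum_{i=0}^{m-1}(\alpha,\sigma^i\beta).\tag{3.2}$$
If a root $\alpha$ is isotropic, then $(\pi\alpha,\pi\alpha)=(\alpha,\pi\alpha)=0$ by 3.2 and 1.3(a). So only nonisotropic roots restrict to elements of $P^\times$, and
$$\mathfrak g^\lambda\subseteq\mathfrak g_c\qquad(\lambda\in P^\times).\tag{3.3}$$

Next we find the set $\tilde R$ of roots of $\tilde{\mathfrak g}$. Extend each $\lambda\in(\mathfrak h^\sigma)^*$ by zero on $c$ and $d$. Let $\delta\in\tilde{\mathfrak h}^*$ vanish on $\mathfrak h^\sigma\oplus\mathbb Cc$, with $\delta(d)=1$. By 2.2, the abelian subalgebra $\tilde{\mathfrak h}$ acts diagonally on $\tilde{\mathfrak g}$, with weight spaces
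$$\tilde{\mathfrak g}_{\lambda+i\delta}=(\mathfrak g^\lambda)_{\bar\imath}\otimes t^i\quad\text{for }(\lambda,i)\neq(0,0),\qquad\tilde{\mathfrak g}_0=C_{\mathfrak g^\sigma}(\mathfrak h^\sigma)\oplus\mathbb Cc\oplus\mathbb Cd.\tag{3.4}$$
By 2.3,
$$t_{\lambda+i\delta}=t_\lambda+ic,\qquad(\lambda+i\delta,\mu+j\delta)=(\lambda,\mu).\tag{3.5}$$
Therefore
$$\tilde R^\times=\{\lambda+i\delta\mid\lambda\in P^\times,\ i\in\mathbb Z,\ (\mathfrak g^\lambda)_{\bar\imath}\neq0\}.\tag{3.6}$$
In particular, $\lambda+i\delta\mapsto\lambda$ maps $\tilde R^\times$ onto $P^\times$, and $\tilde R^\times+m\delta=\tilde R^\times$.

**Lemma 3.7.** *The triple $(\tilde{\mathfrak g},\tilde{\mathfrak h},(\cdot,\cdot))$ satisfies EA1–EA4.*

*Proof.* EA1 is Lemma 2.4, and EA2 follows from 3.4 and A4.

For EA3, let $\tilde\alpha=\lambda+i\delta\in\tilde R^\times$ and $x\in\tilde{\mathfrak g}_{\tilde\alpha}$. The eigenvalues of the diagonalizable operator $\operatorname{ad}t_{\tilde\alpha}$ are the numbers $(\lambda,\mu)$ with $\mu\in P$. By 3.2 and 1.3(b), there are finitely many of them. Since $\operatorname{ad}x$ shifts these eigenvalues by $(\lambda,\lambda)\neq0$, it is nilpotent.

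Finally, $\tilde R$ lies in $\big(\tfrac1mQ\cap(\mathfrak h^\sigma)^*\big)\oplus\mathbb Z\delta$, which is discrete by 1.3(c). This gives EA4. ∎

The next two statements are the heart of the proof. Both take place inside $\mathfrak g$.

**Lemma 3.8.** *If an ideal $\mathfrak m$ of $\mathfrak g$ contains $\mathfrak g_\alpha$ for one $\alpha\in R^\times$, then it contains $\mathfrak g_c$.*

*Proof.* Let $R_1=\{\beta\in R^\times\mid\mathfrak g_\beta\subseteq\mathfrak m\}$. If $\beta\in R_1$, then $t_\beta\in\mathfrak m$ by 1.1. So $\mathfrak g_\gamma=[t_\beta,\mathfrak g_\gamma]\subseteq\mathfrak m$ for every root $\gamma$ with $(\beta,\gamma)\neq0$. Thus the nonempty set $R_1$ is orthogonal to $R^\times\setminus R_1$, and EA5a gives $R_1=R^\times$. ∎

**Proposition 3.9.** *Suppose that $P^\times=S\cup T$, where $S\neq\emptyset$ and $(S,T)=0$. Then the spaces $\mathfrak g^\lambda$ with $\lambda\in S$ generate $\mathfrak g_c$, and $T$ is empty.*

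*Proof.* By 3.2 and 1.3(a), the isotropic elements of $P$ are orthogonal to $S$. Hence every element of $P\setminus S$ is orthogonal to $S$. Let $\mathfrak m$ be the subalgebra generated by the $\mathfrak g^\lambda$ with $\lambda\in S$.

We claim that each $\mathfrak g^\mu$ normalizes $\mathfrak m$. This is clear for $\mu\in S$. If $\mu\in P\setminus S$ and $\lambda\in S$, then
$$(\lambda+\mu,\lambda)=(\lambda,\lambda)\neq0 .$$
So $\lambda+\mu$ either lies in $S$ or is not in $P$ at all. In both cases $[\mathfrak g^\mu,\mathfrak g^\lambda]\subseteq\mathfrak g^{\lambda+\mu}\subseteq\mathfrak m$. A derivation that sends the generators of $\mathfrak m$ into $\mathfrak m$ preserves $\mathfrak m$, so the claim holds. Thus $\mathfrak m$ is an ideal of $\mathfrak g$.

By 3.3, $\mathfrak m\subseteq\mathfrak g_c$. Also $\mathfrak m$ contains $\mathfrak g_\alpha$ for any root $\alpha$ with $\pi\alpha\in S$, and such a root is nonisotropic. So $\mathfrak m=\mathfrak g_c$ by Lemma 3.8.

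Suppose now that $\mu\in T$. Then $t_\mu$ commutes with the generators of $\mathfrak m$, and hence with $\mathfrak g_c$. But $\mathfrak g_c$ contains $\mathfrak g^\mu\neq0$ by 3.3, and $t_\mu$ acts on this space by the scalar $(\mu,\mu)\neq0$. So $T$ is empty. ∎

**Corollary 3.10.** $\tilde{\mathfrak g}$ *satisfies EA5a.*

*Proof.* By 3.5 and 3.6, a splitting of $\tilde R^\times$ into two nonempty orthogonal subsets would map onto such a splitting of $P^\times$. Proposition 3.9 excludes this. ∎

**Lemma 3.11.** *If $\tilde R^\times\neq\emptyset$, then $\tilde{\mathfrak g}_c=\operatorname L(\mathfrak g_c)\oplus\mathbb Cc$.*

*Proof.* The core $\mathfrak g_c$ is $\sigma$-stable, because $\sigma$ permutes $R^\times$. The right side is a subalgebra, and it contains the generators of $\tilde{\mathfrak g}_c$ by 3.3, 3.4 and 3.6.

For the opposite inclusion, choose $\tilde\alpha\in\tilde R^\times$. Then $\tilde\alpha+m\delta\in\tilde R^\times$ as well. Applying 1.1 in $\tilde{\mathfrak g}$ and using 3.5, we get
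$$mc=t_{\tilde\alpha+m\delta}-t_{\tilde\alpha}\in\tilde{\mathfrak g}_c .$$

Now fix $i\in\mathbb Z$. By Proposition 3.9 with $S=P^\times$, the space $(\mathfrak g_c)_{\bar\imath}$ is spanned by brackets
$$x=[x_1,[x_2,\dots,x_n]\cdots],\qquad n\ge1,\quad x_k\in(\mathfrak g^{\lambda_k})_{\bar\imath_k},\quad\lambda_k\in P^\times,$$
with $i_1+\dots+i_n\equiv i\pmod m$. After changing $i_1$ by a multiple of $m$, we may assume that $i_1+\dots+i_n=i$. Each $x_k\otimes t^{i_k}$ lies in $\tilde{\mathfrak g}_c$, and the corresponding bracket of these elements is $x\otimes t^i$ plus a multiple of $c$. Hence $x\otimes t^i\in\tilde{\mathfrak g}_c$. ∎

Part (ii) of the following general lemma is the observation made in [ABP, Lemma 3.62].

**Lemma 3.12.** *Let $\mathfrak l$ be any Lie algebra satisfying EA1 and EA2, with root system $\Phi$.*

*(i) $C_{\mathfrak l}(\mathfrak l_c)$ is orthogonal to $\mathfrak l_c$.*

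*(ii) If $\mathfrak l$ is tame, then it satisfies EA5b.*

*Proof.* (i) If $x\in\mathfrak l_\alpha$ and $\alpha\in\Phi^\times$, then $x$ is a multiple of $[x,t_\alpha]$. Hence $\mathfrak l_c\subseteq[\mathfrak l_c,\mathfrak l]$. For $z\in C_{\mathfrak l}(\mathfrak l_c)$, invariance gives $(z,[\mathfrak l_c,\mathfrak l])=([z,\mathfrak l_c],\mathfrak l)=0$.

(ii) Suppose that $\varepsilon\in\Phi^0$ and that $\Phi^\times+\varepsilon$ contains no root. Taking negatives, we see that $\Phi^\times-\varepsilon$ contains no root either. So $\mathfrak l_\varepsilon$ and $\mathfrak l_{-\varepsilon}$ both centralize $\mathfrak l_c$. Tameness gives $\mathfrak l_{-\varepsilon}\subseteq\mathfrak l_c$, and then $(\mathfrak l_\varepsilon,\mathfrak l_{-\varepsilon})=0$ by (i). This contradicts the nondegeneracy of the pairing. ∎

**Lemma 3.13.** *If $\mathfrak g$ is tame and $\tilde R^\times\neq\emptyset$, then $\tilde{\mathfrak g}$ is tame.*

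*Proof.* Let $z=\sum_iz_i\otimes t^i+rc+sd$ centralize $\tilde{\mathfrak g}_c$, where $z_i\in\mathfrak g_{\bar\imath}$. Since $c\in\tilde{\mathfrak g}_c$, Lemma 3.12(i) gives $s=(z,c)=0$.

For $x\in(\mathfrak g_c)_{\bar\jmath}$ we have $[z,x\otimes t^j]=0$ by Lemma 3.11. The coefficient of $t^{i+j}$ in this bracket is $[z_i,x]$. Hence $z_i\in C_{\mathfrak g}(\mathfrak g_c)\subseteq\mathfrak g_c$ for every $i$. So $z\in\operatorname L(\mathfrak g_c)\oplus\mathbb Cc=\tilde{\mathfrak g}_c$. ∎

We can now assemble the result.

**Theorem 3.14** (Allison–Berman–Pianzola). *Let $(\mathfrak g,\mathfrak h,(\cdot,\cdot))$ be a tame EALA with root system $R$, let $m\geq1$, and let $\sigma$ be an automorphism of $\mathfrak g$ satisfying A1–A4. Give $\tilde{\mathfrak g}=\operatorname{Aff}(\mathfrak g,\sigma)$ the form 2.3 and the subalgebra $\tilde{\mathfrak h}=\mathfrak h^\sigma\oplus\mathbb Cc\oplus\mathbb Cd$. Then exactly one of the following holds:*

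*(i) $(\tilde{\mathfrak g},\tilde{\mathfrak h},(\cdot,\cdot))$ is a tame EALA;*

*(ii) $\tilde{\mathfrak g}$ has no nonisotropic root relative to $\tilde{\mathfrak h}$.*

*Case (i) occurs if and only if $(\pi\alpha,\pi\alpha)\neq0$ for some $\alpha\in R$, where $\pi\alpha=\frac1m\sum_{i=0}^{m-1}\sigma^i\alpha$.*

*Proof.* Axioms EA1–EA4 and EA5a hold by Lemma 3.7 and Corollary 3.10. If $\tilde R^\times\neq\emptyset$, then $\tilde{\mathfrak g}$ is tame by Lemma 3.13, and so it satisfies EA5b by Lemma 3.12(ii). If $\tilde R^\times=\emptyset$, then EA5b fails for the root $0$. Finally, 3.6 shows that $\tilde R^\times\neq\emptyset$ if and only if $P^\times\neq\emptyset$. ∎

**Remark 3.15.** The type and nullity of $\tilde{\mathfrak g}$, computed in [ABP, Remark 3.66], can be read off in case (i). Let $V^0$ be the radical of $V$. By 3.4–3.6, the real span of $\tilde R$ is $V^\sigma\oplus\mathbb R\delta$, and its radical is $(V^0)^\sigma\oplus\mathbb R\delta$. So $\tilde{\mathfrak g}$ has nullity $\dim_{\mathbb R}(V^0)^\sigma+1$, and its finite quotient root system is the image of $P$ in $V/V^0$.

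## §4 Examples

The first example shows that both cases of the theorem occur, and that Proposition 3.9 goes beyond the definition of the core. It is a special case of [ABP, Example 4.7].

**Example 4.1.** Let $\mathfrak g$ be the affine Kac–Moody algebra of type $A_3^{(1)}$, which is a tame EALA. Its simple roots $\alpha_0,\dots,\alpha_3$ have square length 2, and $\delta_0=\alpha_0+\dots+\alpha_3$ is isotropic. Each rotation of the Dynkin diagram lifts to an automorphism satisfying A1–A3 [FSS, §3.2]. An average of positive roots is nonzero, so $\mathfrak g^0=\mathfrak h$ and A4 holds too.

For the quarter turn, $\pi\alpha_i=\frac14\delta_0$ for all $i$. Thus $P^\times$ is empty and we are in case (ii).

For the half turn, $\pi\alpha_0=\frac12(\alpha_0+\alpha_2)$ has square length 1, so we are in case (i). Here the nonisotropic root $\alpha_0+\alpha_1$ restricts to the isotropic weight $\frac12\delta_0$. Its root space is therefore not among the generators in Proposition 3.9. It is recovered as $[\mathfrak g_{\alpha_0},\mathfrak g_{\alpha_1}]$.

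The second example shows that without tameness of $\mathfrak g$, the algebra $\tilde{\mathfrak g}$ can have nonisotropic roots and still fail to be an EALA.

**Example 4.2.** Let $\mathfrak g=\mathfrak{sl}_2\oplus\mathbb Cz$ with $z$ central, and let $\mathfrak h$ be spanned by $z$ and the diagonal matrices. Take the Killing form on $\mathfrak{sl}_2$, with $(z,\mathfrak{sl}_2)=0$ and $(z,z)=1$. This is an EALA with $R=\{0,\pm\alpha\}$, and it is not tame.

Let $\sigma$ fix $\mathfrak{sl}_2$ pointwise and send $z$ to $-z$. Then A1–A4 hold with $m=2$, and $\tilde R^\times=\pm\alpha+2\mathbb Z\delta$. The element $z\otimes t$ shows that $\delta$ is a root, but $\tilde R^\times+\delta$ contains no root. So EA5b fails for $\tilde{\mathfrak g}$.
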